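\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,lmodern}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\numberwithin{equation}{section}

\def\HH{\mathbb H}
\def\R{\mathbb R}
\def\P{\mathrm P}
\def\E{\mathrm E}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\g{\gamma}
\def\k{\kappa}
\def\l{\lambda}
\def\dd{\,\mathrm d}
\def\le{\leqslant}
\def\ge{\geqslant}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Comparing Loewner chains: The FKG inequality for SLE\\
and a lattice inequality via SLE$_{0+}$}
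\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that chordal SLE$_\k$ satisfies the FKG inequality for the left-to-right order on curves when $\k\le4$, and that the pair of its outer boundaries does when $4<\k<8$. The new ranges are $\k<8/3$ and $\k>6$, where neither loop soups nor positively associated lattice models are available. Letting $\k\to0$, we deduce a deterministic inequality: every family of chords can be enclosed between two chords whose Loewner energies add up to at most the total energy of the family. We also show that SLE and the Loewner energy are monotone with respect to the domain.

\medskip
\noindent\textbf{Keywords.} Loewner energy, Schramm--Loewner evolution, FKG inequality, large deviations, Gaussian free field.
\end{abstract}

\section{Introduction}

Curves that cross a planar domain between two given boundary points are partially ordered, since one of them may lie entirely to the left of another. For interfaces of ferromagnetic lattice models, this order comes with the inequality of Fortuin, Kasteleyn and Ginibre \cite{FKG}: two events that both push the interface to the right are positively correlated. Loewner's description of a curve does not see the order. This paper shows that Schramm--Loewner evolutions (SLE) and the Loewner energy respect it nonetheless.

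We first fix some vocabulary. A \emph{chord} is a simple curve $\g$ from $0$ to $\infty$ in the upper half-plane $\HH$. It cuts $\HH$ into a left side $H^-(\g)$ and a right side $H^+(\g)$. We write $\g\preceq\g'$, and say that $\g'$ lies to the right of $\g$, if $H^-(\g)\subset H^-(\g')$. Parametrize $\g$ so that the conformal map $g_t:\HH\setminus\g[0,t]\to\HH$ satisfies $g_t(z)=z+2t/z+o(1/z)$ at infinity, and let $W_t=g_t(\g_t)$ be the driving function. The \emph{Loewner energy} \cite{FS,Wang} is
\[
I(\g)=\frac12\int \dot W_t^2\dd t
\]
if $W$ is absolutely continuous, and $\infty$ otherwise. All these notions carry over to other simply connected domains by conformal invariance. Our deterministic result is the following lattice inequality.

\begin{mainthm}\label{main1}
Let $(\g_j)$ be a finite or countable family of chords with $\sum_j I(\g_j)<\infty$. There exist chords $\g_-$ and $\g_+$ such that $\g_-\preceq\g_j\preceq\g_+$ for all $j$, and
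\[
I(\g_-)+I(\g_+)\le\sum_j I(\g_j).
\]
\end{mainthm}

The obvious candidates are the left and right envelopes of the family. They do not work: they have corners where two chords cross transversally, and a corner has infinite energy. The corners must therefore be rounded off outwards, without spending any extra energy. The statement has content even for a single S-shaped chord, whose energy has to be shared between $\g_-$ and $\g_+$.

We follow the strategy by which Wang \cite{Wang} proved that the Loewner energy is reversible. The energy is the large deviation rate function, as $\k\to0$, of SLE$_\k$, the Loewner chain driven by $\sqrt\k$ times a Brownian motion. She tested the curve against finitely many points, prescribing on which side of each it passes, and so turned a symmetry of SLE into a symmetry of $I$. These point constraints are also \emph{monotone} events. The same method therefore turns a correlation inequality for SLE$_\k$ into an inequality for $I$, provided that it is available for arbitrarily small $\k$.

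A real function $F$ of a curve is \emph{increasing} if $\g\preceq\g'$ implies $F(\g)\le F(\g')$. A random curve is \emph{positively associated}, or satisfies the FKG inequality, if $\Cov(F,G)\ge0$ for all bounded measurable increasing $F$ and $G$. For SLE, this property has so far been inherited from auxiliary models. When $8/3\le\k\le4$, Werner and Wu \cite{WW} obtain SLE$_\k$ as an increasing function of a Poisson process of Brownian excursions and loops, and Poisson processes are positively associated \cite{Janson}. When $4<\k\le6$, the corresponding random-cluster model has cluster weight $q\ge1$, and its FKG inequality passes to any scaling limit. Both routes stop there. For $\k<8/3$ the central charge is negative, so loops would have to be removed instead of added. For $6<\k<8$ one has $q<1$, and the random-cluster model is not positively associated. To our knowledge, the question was open in these two ranges. Our second result settles it.

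\begin{mainthm}\label{main2}
\begin{enumerate}
\item[(i)] Chordal SLE$_\k$ is positively associated for every $\k\in(0,4]$. For $\k<4$, so is SLE$_\k(\rho_-;\rho_+)$ with force points at $0^-$ and $0^+$, for all $\rho_\pm>-2$.
\item[(ii)] For every $\k\in(4,8)$, the pair formed by the left and right outer boundaries of the trace of chordal SLE$_\k$ is positively associated for the product order.
\end{enumerate}
\end{mainthm}

To prove this, we view SLE$_\k$ as the flow line $\Gamma(h)$ of a Gaussian free field (GFF) $h$, in the sense of Dub\'edat \cite{Dub} and Miller and Sheffield \cite{MS}. We show that it depends monotonically on the field.

\begin{thm}\label{thm_comp}
Let $\k\in(0,4)$ and $\rho_\pm>-2$, and let $h$ be the GFF whose flow line is an SLE$_\k(\rho_-;\rho_+)$. For every function $u\ge0$ with finite Dirichlet energy and zero boundary values, $\Gamma(h+u)\preceq\Gamma(h)$ almost surely.
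\end{thm}

The closest earlier results are the following. Miller and Sheffield \cite{MS} proved that flow lines are ordered when one adds a \emph{constant} to the field. Powell and Wu \cite{PW} proved monotonicity in general boundary data for level lines, that is, for $\k=4$. We borrow from \cite[Section~5.1]{MS} the idea of showing that a counterflow line must pass through the tip of a flow line, which rests on SLE duality \cite{DubDual,Zhan}. What we add is an argument that works when the two curves belong to fields differing by a non-constant function. The passage from Theorem~\ref{thm_comp} to Theorem~\ref{main2} is a version of Pitt's theorem on Gaussian vectors \cite{Pitt}.

Section~\ref{sec_flow} contains the proofs of Theorems~\ref{thm_comp} and~\ref{main2}. In Section~\ref{sec_ld} we let $\k\to0$ and obtain Theorem~\ref{main1}. Section~\ref{sec_comments} gives two consequences: monotonicity in the domain, and a sharp lower bound on the energy. Results quoted from the literature are labelled by letters, and our own by numbers.

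\section{Monotonicity of flow lines and positive association}\label{sec_flow}

\subsection{The order on curves}

In this section, simple curves from $0$ to $\infty$ are allowed to touch $\R$ without tracing an interval of it. Then $H^\pm(\g)$ denotes the union of the components of $\HH\setminus\g$ whose boundary contains an interval of $\R_\pm$. Each of the open sets $H^\pm(\g)$ is the complement in $\HH$ of the closure of the other. Hence
\begin{equation}\label{eq_order}
\g\preceq\g'\iff H^-(\g)\cap H^+(\g')=\emptyset .
\end{equation}
In particular, $\g\preceq\g'$ as soon as every point of $H^-(\g)$ with rational coordinates belongs to $H^-(\g')$. For chords, $\g\preceq\g'$ is also equivalent to $\g\cap H^+(\g')=\emptyset$.

\subsection{Imaginary geometry background}

Let $\cH$ be the completion of $C_c^\infty(\HH)$ for the product $(u,v)_\nabla=\frac1{2\pi}\int\nabla u\cdot\nabla v$, and let $\cH_+$ be its cone of nonnegative functions. The nonnegative elements of $C_c^\infty(\HH)$ are dense in $\cH_+$. The GFF is normalized so that its covariance is the Green function $\log|(z-\bar w)/(z-w)|$. By the Cameron--Martin theorem, $h$ and $h+u$ have equivalent laws for $u\in\cH$. So any map defined almost surely at $h$ is also defined almost surely at $h+u$, and almost sure statements pass from one field to the other.

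Fix $\k\in(0,4)$ and put
\[
\k'=\frac{16}\k,\qquad \l=\frac\pi{\sqrt\k},\qquad \l'=\frac\pi{\sqrt{\k'}},\qquad
\chi=\frac2{\sqrt\k}-\frac{\sqrt\k}2,\qquad r=\frac{\k'}2-2 .
\]
Then $\l=\l'+\pi\chi/2$ and $\pi\chi=r\l'=(2-\k/2)\l$. For $\rho=(\rho_-,\rho_+)$, let $\P_\rho$ be the law of the GFF with boundary values $\pm\l(1+\rho_\pm)$ on $\R_\pm$.

For a Loewner chain that does not touch $\R\setminus\{0\}$, we write $f_s=g_s-W_s$, $X_s=f_s(0^+)$ and $Y_s=-f_s(0^-)$. For a bounded function $\varrho$ on $\R$, we set
\[
\beta_s[\varrho]=-\int_\R\sgn(x)\,\varrho(x)\,\frac{f_s'(x)}{f_s(x)^2}\dd x .
\]
If $\varrho$ is piecewise constant, this is the usual drift of an SLE with force points, $\varrho$ being the cumulative weight. If $r\le\varrho\le M$, integration gives
\begin{equation}\label{eq_drift}
\frac r{Y_s}-\frac M{X_s}\le\beta_s[\varrho]\le\frac M{Y_s}-\frac r{X_s}.
\end{equation}

\begin{theorem}[\cite{Dub}; \cite{MS}, Theorems 1.1--1.3 and Sections 2--3]\label{thmA}\ 
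\begin{enumerate}
\item[(i)] \emph{Flow lines.} Let $\rho_\pm>-2$ and $h\sim\P_\rho$. The flow line $\g=\Gamma(h)$ is a measurable function of $h$, and is an SLE$_\k(\rho_-;\rho_+)$ from $0$ to $\infty$. If $\rho_\pm\ge0$, it is a chord, and given $\g[0,t]$ the field
\[
h_t=h\circ f_t^{-1}-\chi\arg (f_t^{-1})'
\]
is a GFF with boundary values $-\l$ on $(-Y_t,0)$, $\l$ on $(0,X_t)$, and $\pm\l(1+\rho_\pm)$ on the rest of $\R_\pm$.

\item[(ii)] \emph{Counterflow lines.} Let $\varrho\ge r$ be piecewise constant with finitely many jumps, and let $k$ be a GFF with boundary values $-\sgn(x)\l'(1+\varrho(x))$. The counterflow line $\xi(k)$ is a measurable function of $k$. It is a continuous curve from $0$ to $\infty$ that avoids $\R\setminus\{0\}$, with $X_s,Y_s>0$ for $s>0$, and
\[
\dd W_s=\sqrt{\k'}\dd B_s+\beta_s[\varrho]\dd s
\]
for a Brownian motion $B$. Given the curve up to a stopping time $s$, the restriction of $k$ to the unbounded component $D_s$ of its complement is a GFF with a harmonic mean $m_s$. As long as $z\in D_s$,
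\[
\dd m_s(z)=\frac{2\Im f_s(z)}{|f_s(z)|^2}\dd B_s .
\]

\item[(iii)] \emph{Locality.} Let $C'$ and $C$ be deterministic closed subsets of $\overline\HH\cup\{\infty\}$ that do not contain the starting point, with $C'$ in the relative interior of $C$. Each of these curves, stopped when it hits $C$, is almost surely a measurable function of the restriction of its field to $\HH\setminus C'$.
\end{enumerate}
\end{theorem}

We also need counterflow lines running from $\infty$ to $0$. Define
\[
(\cJ h)(z)=h(-1/z)+2\chi\arg z-\pi\chi/2 .
\]
Suppose that $h$ has boundary values $\sgn(x)\l(1+\rho(x))$, where $\rho\ge0$ is piecewise constant. This covers the fields $h$ and $h_t$ of Theorem~\ref{thmA}(i) when $\rho_\pm\ge0$. Then $\cJ h$ is a field as in Theorem~\ref{thmA}(ii), with
\begin{equation}\label{eq_weights}
\varrho(x)=\frac{\k'}4\,\rho(-1/x)+\begin{cases}2r&\text{if }x<0,\\ r&\text{if }x>0.\end{cases}
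\end{equation}
We put $\Xi(h)=-1/\xi(\cJ h)$. In the language of \cite{MS}, this is the counterflow line of $h+\pi\chi/2$ from $\infty$ to $0$.

\begin{theorem}[Duality; \cite{MS}, Theorem 1.4 and Section 5.1]\label{thmB}
Let $\rho_\pm\ge0$, $h\sim\P_\rho$ and $\g=\Gamma(h)$. The following hold almost surely.
\begin{enumerate}
\item[(i)] The outer boundary of $\Xi(h)$ facing $\R_+$ is $\g$. In particular, $\Xi(h)$ does not meet $H^+(\g)$.
\item[(ii)] For fixed $t>0$, and until it first hits $\g[0,t]$, the curve $\Xi(h)$ is the counterflow line of the conditional field. That is, it coincides with $f_t^{-1}(\Xi(h_t))$ up to time change.
\end{enumerate}
\end{theorem}

Two further facts will be used only for curves that touch the boundary.

\begin{theorem}[\cite{MS}, Theorems 1.4 and 1.5, Sections 6 and 7]\label{thmC}\ 
\begin{enumerate}
\item[(i)] Let $\theta_\pm>0$, and let $h$ have boundary values $\pm a$ on $\R_\pm$, with $a\ge\l+\chi\max\theta_\pm$. Then $\Gamma(h)$ lies between $\g_L=\Gamma(h+\theta_-\chi)$ and $\g_R=\Gamma(h-\theta_+\chi)$. Let $D$ be a component of the region between $\g_L$ and $\g_R$. Let $\psi:D\to\HH$ be conformal and send the first and last common points of $\g_L$ and $\g_R$ on $\partial D$ to $0$ and $\infty$. Given $(\g_L,\g_R)$, and for the appropriate branch of the argument, the field $\hat h=h\circ\psi^{-1}-\chi\arg(\psi^{-1})'$ has law $\P_\rho$ with $\rho_\pm=\theta_\pm\chi/\l-2$. Moreover, $\psi$ maps the part of $\Gamma(h)$ that crosses $D$ to $\Gamma(\hat h)$.

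\item[(ii)] Let $\k\in(2,4)$, and let $h$ have boundary values $\pm(\l-3\pi\chi/2)$ on $\R_\pm$. Then $\Gamma(h+\pi\chi/2)$ and $\Gamma(h-\pi\chi/2)$ are the two outer boundaries of a chordal SLE$_{\k'}$ from $\infty$ to $0$.
\end{enumerate}
\end{theorem}

\subsection{Counterflow lines with perturbed boundary values}

The next lemma is the main technical step. It says that a counterflow line still avoids the boundary when its cumulative weights vary continuously, as long as they stay above $r$.

Fix $a_-<0<a_+$ and let $E=\R\setminus(a_-,a_+)$. Put
\[
U_n=\{z\in\overline\HH:\ |z|<n,\ \dist(z,E)>1/n\}
\]
for $n\ge n_0$, where $n_0$ is such that $0\in U_{n_0}$. The set $\HH\setminus\overline{U_n}$ is connected and unbounded. So the hull of a curve that stays in $\overline{U_n}$ is contained in $\overline{U_n}$.

Let $k$ and $\varrho$ be as in Theorem~\ref{thmA}(ii). For each $n$, let $\xi_n$ be a measurable map with two properties. It depends on a field only through its restriction to $U_m\cap\HH$, for some $m=m(n)\ge n$. And $\xi_n(k)$ is almost surely the curve $\xi(k)$ stopped at its exit from $U_n$.

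\begin{lem}\label{lem_nohit}
Let $v$ be bounded and continuous on $\overline\HH$, harmonic in $\HH$, and zero on $(a_-,a_+)$. Assume that
\[
\tilde\varrho(x):=\varrho(x)+\sgn(x)\,v(x)/\l'\ge r\qquad\text{for all }x\ne0 .
\]
Then, almost surely, the curves $\xi_n(k-v)$ extend each other, and the curve that they form does not converge to a point of $E$.
\end{lem}

\begin{proof}
\emph{The change of measure.} Fix $n$ and $m\ge m(n)$, and write $T_n$ for the exit time from $U_n$. Choose $\zeta\in C_c^\infty(\mathbb C\setminus E)$ equal to $1$ near $\overline{U_m}$, and put $w=\zeta v$. By reflection, $w$ is smooth on $\overline\HH$. It has compact support and vanishes on $\R$, so $w\in\cH$. The function $\varphi=-\Delta w/2\pi$ is bounded, has compact support, and vanishes near $\overline{U_m}$.

The fields $k-v$ and $k-w$ agree on $U_m\cap\HH$. So $\xi_n(k-v)=\xi_n(k-w)$, and the law of this curve is equivalent to that of $\xi_n(k)$. Since $m$ is arbitrarily large, the same argument applies to a pair of indices $n<n'$ and shows that the curves extend each other.

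The law of $k-w$ has density $\exp(-(k-m_0,\varphi)-\|w\|_\nabla^2/2)$ with respect to that of $k$. Let $G_s$ be the Green function of $D_s$. For $s\le T_n$, the support of $\varphi$ stays away from the hull. By Theorem~\ref{thmA}(ii), the conditional expectation of the density given the curve up to time $s$ is therefore
\[
\exp\Big(-(m_s-m_0,\varphi)+\tfrac12(\varphi,G_s\varphi)-\tfrac12\|w\|_\nabla^2\Big).
\]
The term $(\varphi,G_s\varphi)$ is monotone in $s$. So the martingale part of the exponent is $-\int N_s\dd B_s$, where
\[
N_s=\int_\HH\varphi(z)\,\frac{2\Im f_s(z)}{|f_s(z)|^2}\dd^2z .
\]
By Girsanov's theorem, the driving function of $\xi_n(k-v)$ has drift $\beta_s[\varrho]-\sqrt{\k'}N_s$.

\emph{Computation of the drift.} Let $p=G_s\varphi$. Differentiating the Green function of $\HH$ at the boundary shows that $N_s=\partial_y(p\circ f_s^{-1})(0)$. The function $w-p$ is bounded and harmonic in $D_s$. Its boundary values are $v$ on the hull and $0$ on $\R$. Hence $q=v-(w-p)$ is bounded and harmonic in $D_s$, with boundary values $0$ on the hull and $v$ on $\R$. Near the hull we have $w=v$, and so $q=p$. Poisson's formula gives
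\[
N_s=\partial_y(q\circ f_s^{-1})(0)=\frac1\pi\int_\R v(x)\,\frac{f_s'(x)}{f_s(x)^2}\dd x .
\]
As $\sqrt{\k'}/\pi=1/\l'$, the drift equals $\beta_s[\tilde\varrho]$. This expression does not depend on $n$ or $\zeta$. So on $[0,T)$, where $T=\lim T_n$, the curve in the statement satisfies
\[
\dd W_s=\sqrt{\k'}\dd\tilde B_s+\beta_s[\tilde\varrho]\dd s,
\]
with $\tilde B$ a continuous local martingale of quadratic variation $s$. By equivalence of the stopped laws, the curve avoids $\R\setminus\{0\}$ before time $T$, and $X_s,Y_s>0$ on $(0,T)$.

\emph{Two submartingales.} Let $M=\sup\tilde\varrho$ and $S=X+Y$. Loewner's equation gives
\[
\dd X=\frac2X\dd s-\dd W,\qquad \dd Y=\frac2Y\dd s+\dd W,\qquad \dd\log S=\frac2{XY}\dd s .
\]
By It\^o's formula and \eqref{eq_drift}, the drift of $\log X$ is
\[
\frac{2-\k'/2}{X^2}-\frac{\beta[\tilde\varrho]}X\ \ge\ \frac{2-\k'/2+r}{X^2}-\frac M{XY}\ =\ -\frac M{XY}.
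\]
The same lower bound holds for the drift of $\log Y$. Therefore
\[
\log X+\tfrac M2\log S\qquad\text{and}\qquad\log Y+\tfrac M2\log S
\]
are continuous local submartingales on $[T_{n_0},T)$.

Consider the event that the curve is bounded. Then $T<\infty$. The increasing process $S$ is bounded, since it is at most a constant times the diameter of the hull. Both submartingales are thus bounded from above, so they almost surely have finite limits at $T$. It follows that $X$ and $Y$ stay bounded away from $0$ on $[T_{n_0},T)$.

Let $x\in E$. Since $|f_s(x)|\ge\min(X_s,Y_s)$, and $x$ is not in the hull at time $T_{n_0}$, we get $\inf_{s<T}|f_s(x)|>0$. By Gronwall's lemma, the same holds at every point of a neighborhood of $x$ in $\overline\HH$. This neighborhood is never visited, so the curve does not converge to $x$. A curve converging to a point of $E$ would be bounded, and the lemma follows.
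\end{proof}

\subsection{Proof of the comparison of flow lines}

Call $u\in\cH$ \emph{good} for $\rho$ if $\Gamma(h+u)\preceq\Gamma(h)$ almost surely when $h\sim\P_\rho$. A sum of good functions is good, by equivalence of laws.

The set of good functions is also closed in $\cH$. Indeed, if $u_n\to u$ in $\cH$, then $F(h+u_n)\to F(h+u)$ in $L^1$ for every bounded measurable $F$. This is a standard consequence of the Cameron--Martin formula. We apply it to $F(h)=\mathbf 1\{z\in H^-(\Gamma(h))\}$ for each rational point $z$. To prove Theorem~\ref{thm_comp}, it is thus enough to find a dense set of good functions in $\cH_+$.

\begin{prop}\label{prop_nonhit}
If $\rho_\pm\ge0$, every $u\in C_c^\infty(\HH)$ with $0\le u\le\pi\chi$ is good for $\rho$. Consequently, Theorem~\ref{thm_comp} holds when $\rho_\pm\ge0$.
\end{prop}

\begin{proof}
Let $\g=\Gamma(h)$ and $\eta=\Xi(h-u)$. Fix $t>0$ and write $K=\g[0,t]$. The curve $\eta$ ends at $0\in K$, so it hits $K$. We claim that almost surely it first does so at the tip $\g_t$.

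Condition on $K$. The map $\Phi=-1/f_t$ sends $\HH\setminus K$ onto $\HH$, with $\Phi(\infty)=0$ and $\Phi(\g_t)=\infty$. The two sides of $K$ are sent to $E=\R\setminus(a_-,a_+)$, where $a_-=-1/X_t$ and $a_+=1/Y_t$. By Theorem~\ref{thmA}(i) and \eqref{eq_weights}, the field $k=\cJ h_t$ is as in Theorem~\ref{thmA}(ii), and
\begin{equation}\label{eq_onE}
\varrho=2r\ \text{ on }(-\infty,a_-),\qquad \varrho=r\ \text{ on }(a_+,\infty).
\end{equation}
By Theorem~\ref{thmB}(ii), $\Phi(\Xi(h))$ coincides with $\xi(k)$ until $\Xi(h)$ hits $K$.

We now construct maps $\xi_n$ as in Lemma~\ref{lem_nohit}. From a fixed countable family, choose sets $C'\subset C$ as in Theorem~\ref{thmA}(iii), such that $C'$ is a neighborhood of $K$ in $\overline\HH$ and $C$ avoids $\Phi^{-1}(\overline{U_n})$. Then $\Phi(\HH\setminus C')\subset U_m$ for some $m\ge n$. The curve $\Xi(h)$ stopped at $C$ is a measurable function of $h|_{\HH\setminus C'}$, and $\Xi(h-u)$ stopped at $C$ is almost surely the \emph{same} function of $(h-u)|_{\HH\setminus C'}$. Transporting this function by $\Phi$, and stopping at the exit from $U_n$, defines $\xi_n$. Replacing $h$ by $h-u$ replaces $k$ by $k-u\circ\Phi^{-1}$. So
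\[
\Phi(\eta)\ \text{ stopped at its exit from }U_n\ \text{ equals }\ \xi_n(k-u\circ\Phi^{-1}).
\]

Let $v$ be the bounded harmonic function with the same boundary values as $u\circ\Phi^{-1}$. It vanishes on $(a_-,a_+)$, and $0\le v\le\pi\chi=r\l'$. By \eqref{eq_onE}, the function $\tilde\varrho=\varrho+\sgn\cdot\,v/\l'$ takes its values in $[r,2r]$ on the interior of $E$. On $(a_-,a_+)$ it equals $\varrho\ge r$. So Lemma~\ref{lem_nohit} applies to $v$. Moreover, $u\circ\Phi^{-1}-v$ belongs to $\cH$, so that $k-u\circ\Phi^{-1}$ and $k-v$ have equivalent conditional laws. Hence, almost surely, $\Phi(\eta)$ does not converge to a point of $E$ as $\eta$ first approaches $K$. Such a convergence is exactly what happens if $\eta$ first hits $K$ anywhere but at the tip. This proves the claim.

Almost surely, then, $\eta$ contains $\g_t$ for all rational $t>0$, and so contains all of $\g$. By Theorem~\ref{thmB}(i) applied to $h-u$, the curve $\eta$ avoids $H^+(\Gamma(h-u))$. Thus $\g$ avoids it too, which means that $\Gamma(h)\preceq\Gamma(h-u)$. Replacing $h$ by $h+u$ shows that $u$ is good.

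Finally, every nonnegative element of $C_c^\infty(\HH)$ is a finite sum of such functions, and these elements are dense in $\cH_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_comp}]
Given $\rho_\pm>-2$, put $\theta_\pm=(\rho_\pm+2)\l/\chi$, and let $h$, $\g_L$ and $\g_R$ be as in Theorem~\ref{thmC}(i). Proposition~\ref{prop_nonhit} applies to $h$. Fix a point $z_0$ that lies strictly between $\g_L$ and $\g_R$ with positive probability. On this event, let $D$ be the component containing $z_0$, and normalize $\psi$ by $|\psi(z_0)|=1$.

Choose a countable set $\mathcal U$ of nonnegative functions in $C_c^\infty(\HH)$ with the following property: for each open $O\subset\HH$, its elements supported in $O$ are dense, for the Dirichlet norm, among the nonnegative elements of $C_c^\infty(O)$.

Let $u\in\mathcal U$, and work on the event $\supp u\subset D$. By Theorem~\ref{thmA}(iii), used for countably many neighborhoods of $\supp u$, the curves $\g_L$ and $\g_R$ are unchanged when $h$ is replaced by $h+u$. The field $\hat h$ is replaced by $\hat h+u\circ\psi^{-1}$. We know that $\Gamma(h+u)\preceq\Gamma(h)$. Intersecting the left sides of these two curves with $D$, we get almost surely
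\[
\Gamma(\hat h+u\circ\psi^{-1})\preceq\Gamma(\hat h).
\]
Given $(\g_L,\g_R)$, the field $\hat h$ has law $\P_\rho$. So, for almost every realization of $D$, all the functions $u\circ\psi^{-1}$ with $u\in\mathcal U$ and $\supp u\subset D$ are good for $\rho$. Fix one such realization. These functions are dense in $\cH_+$, by conformal invariance of the Dirichlet norm.
\end{proof}

\subsection{Proof of positive association}

Call a bounded measurable function $F$ of a GFF \emph{nonincreasing} if, for every $u\in\cH_+$, $F(h+u)\le F(h)$ almost surely. Lemma~\ref{lem_pitt} in the appendix shows that two such functions have nonnegative covariance.

\begin{proof}[Proof of Theorem~\ref{main2}]
(i) Let $\k<4$. By Theorem~\ref{thm_comp}, an increasing function of $\Gamma(h)$ is a nonincreasing function of $h$, and Lemma~\ref{lem_pitt} applies. The case $\k=4$ follows from \cite{WW,Janson}, as recalled in the introduction.

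(ii) Write the parameter as $\k'\in(4,8)$, so that $\k=16/\k'\in(2,4)$, and take $h$ as in Theorem~\ref{thmC}(ii). The fields $h+\pi\chi/2$ and $h-\pi\chi/2$ have laws $\P_\rho$ with $\rho=(\k-4,\k/2-2)$ and $\rho=(\k/2-2,\k-4)$ respectively. All these weights exceed $-2$. By Theorem~\ref{thm_comp}, both outer boundaries move to the left when a function of $\cH_+$ is added to $h$. An increasing function of the pair is therefore a nonincreasing function of $h$, and Lemma~\ref{lem_pitt} applies again. To return to a curve from $0$ to $\infty$, use the map $z\mapsto1/\bar z$, which preserves the order.
\end{proof}

\section{The lattice inequality via SLE$_{0+}$ large deviations}\label{sec_ld}

\subsection{Large deviations background}

For arbitrary subsets $A$ and $B$ of $\HH$, define
\[
\cI(A,B)=\inf\{I(\g):\ \g\text{ is a chord},\ A\cap H^+(\g)=\emptyset,\ B\cap H^-(\g)=\emptyset\}.
\]
This is the energy needed to keep $A$ on the left and $B$ on the right, contact being allowed. We write $R(A)=\cI(A,\emptyset)$ and $L(B)=\cI(\emptyset,B)$. Let $\P^\k$ be the law of SLE$_\k$. We use two results of Wang.

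\begin{theorem}[\cite{Wang}, Sections 3.2 and 3.3]\label{thmD}
If $A$ and $B$ are finite and disjoint, then
\[
\lim_{\k\to0}-\k\ln\P^\k\big[A\subset H^-(\g),\ B\subset H^+(\g)\big]=\cI(A,B)<\infty .
\]
If $\arg z=\theta\le\pi/2$, then $R(\{z\})=-8\ln\sin\theta$. This value is attained by a chord through $z$ whose driving function is eventually constant.
\end{theorem}

\begin{theorem}[\cite{Wang}, Corollary 2.2 and Section 3.4]\label{thmE}
Let $(\g_n)$ be a sequence of chords with $I(\g_n)\le c<\infty$. There are a subsequence and a chord $\g$ with $I(\g)\le c$ such that every point of $H^\pm(\g)$ belongs to $H^\pm(\g_n)$ for all large $n$ in the subsequence.
\end{theorem}

Theorem~\ref{thmE} is the consequence that we need of a stronger fact proved there: the $\g_n$ are images of $i\R_+$ under uniformly quasiconformal maps, which converge along a subsequence together with their inverses. Stronger large deviation principles are now known \cite{PeW,AP}, but they will not be needed.

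\subsection{Finite point constraints}

We first reduce general constraints to finite ones, by the compactness argument of \cite{Wang}.

\begin{lem}\label{lem_finite}
For all $A,B\subset\HH$, the quantity $\cI(A,B)$ is the supremum of $\cI(A',B')$ over finite sets $A'\subset A$ and $B'\subset B$. When it is finite, it is attained by a chord.
\end{lem}

\begin{proof}
Let $c$ be the supremum. Clearly $c\le\cI(A,B)$, and we may assume that $c<\infty$. Choose increasing finite sets $A_n\subset A$ and $B_n\subset B$ whose unions are dense in $A$ and $B$. Let $\g_n$ satisfy the constraints $(A_n,B_n)$, with $I(\g_n)\le c+1/n$.

Let $\g$ be a subsequential limit given by Theorem~\ref{thmE}. By lower semicontinuity of the energy \cite[Section~2.2]{Wang}, $I(\g)\le c$. A point of $A_n\cap H^+(\g)$ would belong to $H^+(\g_m)$ for some $m\ge n$, which is impossible. Since $H^+(\g)$ is open, it avoids $A$. In the same way, $H^-(\g)$ avoids $B$.
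\end{proof}

The next proposition is the limit of the FKG inequality as $\k\to0$.

\begin{prop}\label{prop_sub}
For every finite or countable family of sets $A_j\subset\HH$,
\begin{equation}\label{eq_sub}
R\Big(\bigcup_jA_j\Big)\le\sum_jR(A_j),\qquad L\Big(\bigcup_jA_j\Big)\le\sum_jL(A_j).
\end{equation}
For all disjoint sets $A,B\subset\HH$,
\begin{equation}\label{eq_super}
\cI(A,B)\ge R(A)+L(B).
\end{equation}
\end{prop}

\begin{proof}
The event $\{A\subset H^-(\g)\}$ is increasing, and $\{B\subset H^+(\g)\}$ is decreasing. For finite sets $A_1,\dots,A_n,A,B$ and every $\k\le4$, Theorem~\ref{main2} therefore gives
\begin{align*}
\P^\k\big[A_1\cup\dots\cup A_n\subset H^-(\g)\big]&\ge\prod_{j=1}^n\P^\k\big[A_j\subset H^-(\g)\big],\\
\P^\k\big[A\subset H^-(\g),\ B\subset H^+(\g)\big]&\le\P^\k\big[A\subset H^-(\g)\big]\,\P^\k\big[B\subset H^+(\g)\big].
\end{align*}
Apply $-\k\ln$ to both lines and let $\k\to0$. By Theorem~\ref{thmD}, we obtain the first inequality in \eqref{eq_sub} for finitely many finite sets, and \eqref{eq_super} for finite sets.

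Every finite subset of $\bigcup_jA_j$ is a union of finite subsets of finitely many $A_j$. So Lemma~\ref{lem_finite} extends both inequalities to the general case. The inequality for $L$ follows by reflection in the imaginary axis.
\end{proof}

\subsection{Proof of the lattice inequality}

\begin{proof}[Proof of Theorem~\ref{main1}]
The chord $\g_j$ keeps $H^-(\g_j)$ on its left and $H^+(\g_j)$ on its right. By \eqref{eq_super},
\[
R(H^-(\g_j))+L(H^+(\g_j))\le I(\g_j).
\]
Put $A=\bigcup_jH^-(\g_j)$ and $B=\bigcup_jH^+(\g_j)$. Summing over $j$ and using \eqref{eq_sub}, we get
\[
R(A)+L(B)\le\sum_jI(\g_j)<\infty .
\]
By Lemma~\ref{lem_finite}, there are chords $\g_+$ and $\g_-$ that attain $R(A)$ and $L(B)$. They satisfy $H^-(\g_j)\cap H^+(\g_+)=\emptyset$ and $H^+(\g_j)\cap H^-(\g_-)=\emptyset$ for all $j$. By \eqref{eq_order}, this means that $\g_-\preceq\g_j\preceq\g_+$.
\end{proof}

\section{Comments}\label{sec_comments}

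\subsection{Changing the domain}

A hyperbolic geodesic moves to the right when the left boundary of the domain is pushed inwards; see for instance the appendix of \cite{BC}. For SLE$_\k$ with $8/3\le\k\le4$, the analogous stochastic domination follows from the construction in \cite{WW}. We now obtain it for $\k<8/3$, and then for the energy.

Let $K$ be a compact set with $K=\overline{K\cap\HH}$ and $K\cap\R\subset(-\infty,0)$, such that $D=\HH\setminus K$ is simply connected. Write $\P^\k_D$ and $I_D$ for the law of SLE$_\k$ and for the energy in $(D,0,\infty)$. Chords of $D$ are chords of $\HH$, and we order them as such.

\begin{theorem}[\cite{LSW,Lawler}]\label{thmF}
For $\k\le8/3$, the measure $\P^\k_D$ has a density with respect to $\P^\k$ that is proportional to
\[
Z(\g)=\mathbf 1\{\g\cap K=\emptyset\}\,\exp\Big(\frac c2\,\mu(\g,K)\Big).
\]
Here $c=(3\k-8)(6-\k)/(2\k)\le0$, and $\mu(\g,K)$ is the Brownian loop measure of the loops in $\HH$ that meet both $\g$ and $K$.
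\end{theorem}

\begin{cor}\label{cor_domain}
For $\k\le8/3$, every bounded measurable increasing $F$ satisfies $\E^\k_D[F]\ge\E^\k[F]$. Moreover:
\begin{enumerate}
\item[(i)] for every chord $\g$ of $\HH$ with finite energy, there is a chord $\g'$ of $D$ with $\g\preceq\g'$ and $I_D(\g')\le I(\g)$;
\item[(ii)] for every chord $\g'$ of $D$ with finite energy, there is a chord $\g$ of $\HH$ with $\g\preceq\g'$ and $I(\g)\le I_D(\g')$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $\g\preceq\g'$ and $\g\cap K=\emptyset$. Then $K\cap\HH\subset H^-(\g)$, while $\g'$ avoids $H^-(\g)$. So $\g'\cap K=\emptyset$, and every loop that meets $K$ and $\g'$ also meets $\g$. Since $c\le0$, the function $Z$ is increasing, and it is bounded by $1$. Theorem~\ref{main2} gives $\E^\k[FZ]\ge\E^\k[F]\,\E^\k[Z]$, which is the first assertion.

Let $R_D$ and $L_D$ be the analogues of $R$ and $L$ in $D$. Apply the first assertion to finite point constraints and let $\k\to0$, using Theorem~\ref{thmD} and Lemma~\ref{lem_finite} in both domains. This gives
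\[
R_D(A\setminus K)\le R(A)\quad\text{for }A\subset\HH,\qquad L(B)\le L_D(B)\quad\text{for }B\subset D .
\]
For (i), take $A=H^-(\g)$ and let $\g'$ attain $R_D(A\setminus K)$. For (ii), take $B=H^+(\g')$ and let $\g$ attain $L(B)$. In both cases the order follows from \eqref{eq_order}.
\end{proof}

\subsection{Chords that meet two rays}

The one-point formula of Theorem~\ref{thmD} bounds the energy from below in terms of the largest deviation of a chord from the vertical. The deviations on the two sides in fact add up.

\begin{cor}
Let $0<\theta_1\le\pi/2\le\theta_2<\pi$. The infimum of the energy over the chords that meet both rays $\{\arg z=\theta_1\}$ and $\{\arg z=\theta_2\}$ is
\[
-8\ln(\sin\theta_1\sin\theta_2).
\]
\end{cor}

\begin{proof}
Let $z_1$ and $z_2$ be points of $\g$ on the two rays. A chord that avoids having $H^-(\g)$ on its right does the same for $z_1$, which lies in the closure of $H^-(\g)$. So $R(\{z_1\})\le R(H^-(\g))$, and likewise $L(\{z_2\})\le L(H^+(\g))$. The lower bound now follows from \eqref{eq_super} and Theorem~\ref{thmD}.

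Conversely, fix $\theta\in(\theta_2,\pi)$. Let $\g^1$ and $\g^2$ be one-point minimizers through points of arguments $\theta_1$ and $\theta$. Follow $\g^1$ up to a time $t$ after it has hit its point and its driving function has become constant. Then continue with $f_t^{-1}(N\g^2)$, where $f_t$ is the centered flow of $\g^1$. The resulting chord has energy $-8\ln(\sin\theta_1\sin\theta)$. Since $f_t^{-1}(Nz)/N\to z$ as $N\to\infty$, for large $N$ it contains a point of argument greater than $\theta_2$. It therefore meets both rays. Let $\theta\downarrow\theta_2$.
\end{proof}

In the other direction, \eqref{eq_sub} gives a Blaschke-type condition. If the points $z_j$ have arguments $\theta_j\le\pi/2$ and $\sum_j-\ln\sin\theta_j<\infty$, then one chord of energy at most $-8\sum_j\ln\sin\theta_j$ passes through or to the right of all of them.

\subsection{Scope}

For $4<\k<8$, Theorem~\ref{main2} concerns the outer boundaries only. We do not treat events that depend on the side on which an interior point is swallowed.

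There is also a heuristic explanation of Theorem~\ref{main1}, which we have not used. Viklund and Wang \cite{VW} relate the Loewner energy of a flow line of $e^{i\varphi}$ to the Dirichlet energy of $\varphi$, for continuous $\varphi$. The sum of the Dirichlet energies of two functions is unchanged when they are replaced by their maximum and their minimum. Theorem~\ref{thm_comp} is the comparison principle that makes this picture work for the free field.

\appendix
\section{A Gaussian correlation lemma}

The following is Pitt's theorem \cite{Pitt} in the form that we need. The proof is the usual semigroup interpolation, as in \cite{HP}.

\begin{lem}\label{lem_pitt}
Let $h$ be a GFF on $\HH$ with deterministic boundary values. If $F$ and $G$ are bounded, measurable and nonincreasing, then $\Cov(F(h),G(h))\ge0$.
\end{lem}

\begin{proof}
After subtracting the mean, we may assume that $h$ has zero boundary values. Let $h'$ be an independent copy of $h$. For $t>0$, put
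\[
F_t(h)=\E'\Big[F\big(e^{-t}h+\sqrt{1-e^{-2t}}\,h'\big)\Big],
\]
and define $G_t$ in the same way. These functions have square-integrable Malliavin derivatives $DF_t$ and $DG_t$, with values in $\cH$ (see \cite[Chapter~1]{Nualart}). On the $n$th Wiener chaos, the map $F\mapsto F_t$ is multiplication by $e^{-nt}$, and $D$ multiplies covariances by $n$. Hence
\begin{equation}\label{eq_cov}
\Cov(F,G)=2\int_0^\infty\E\big[(DF_t,DG_t)_\nabla\big]\dd t .
\end{equation}

Let $u\in\cH_+$. The Cameron--Martin formula in the variable $h'$ shows that $\varepsilon\mapsto F_t(h+\varepsilon u)$ is smooth, with derivative $(DF_t,u)_\nabla$ at $0$. The field $e^{-t}h+\sqrt{1-e^{-2t}}\,h'$ has the same law as $h$. So, almost surely, $F_t(h+\varepsilon u)\le F_t(h)$ for all rational $\varepsilon>0$, and $(DF_t,u)_\nabla\le0$.

Let $u$ range over a countable dense subset of $\cH_+$. We find that, almost surely, $p=-DF_t$ satisfies $(p,u)_\nabla\ge0$ for all $u\in\cH_+$. The same holds for $q=-DG_t$. Testing $q$ against $q^-=\max(-q,0)\in\cH_+$ gives $-\|q^-\|_\nabla^2\ge0$, so that $q\in\cH_+$. Testing $p$ against $q$ then gives $(p,q)_\nabla\ge0$. The integrand in \eqref{eq_cov} is therefore nonnegative.
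\end{proof}

\end{document}
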